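# A short proof that o-minimal Ellis groups embed in compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagiella proved that the Ellis group of a definably connected group in an o-minimal expansion of a real closed field embeds in a compact Lie group. We give a short proof. We choose a copy of the Ellis group whose elements are all invariant under a suitable torsion-free subgroup. On this copy, projection to the compact part is a homomorphism, and one cancellation proves injectivity. A supplement identifies the image.

## 1. Introduction

Let $M$ be an o-minimal expansion of a real closed field. For a group $G$ definable in $M$, let $S(G)=S_{ext,G}(M)$ be the flow of external types in $G$ over $M$.

**Theorem 1** (Jagiella [J2]). *If $G$ is definably connected, then the Ellis group of $S(G)$ is abstractly isomorphic to a subgroup of a compact Lie group.*

Since $M$ is arbitrary, this covers every model over which $G$ is defined.

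### Previous results

The Ellis group is $G/G^{00}$ for definably compact groups (Newelski [N2], Pillay [P3]), and more generally for definably amenable NIP groups (Chernikov–Simon [CS]). Gismatullin, Penazzi and Pillay [GPP] showed that this fails for $SL_2(\mathbb R)$. Their method, which we also use, pairs a generic type of a compact subgroup with an invariant type of a torsion-free subgroup.

Jagiella [J1] and Yao–Long [YL] treated groups defined over $\mathbb R$ that have a compact–torsion-free decomposition. Yao and Zhang [YZ] recently computed the Ellis group, over any model, of every group defined over an o-minimal expansion of $\mathbb R$. Their main theorem requires real parameters, so it does not contain Theorem 1.

The simplest proof of the full statement that I know is that of [J2]. Besides structure theory of o-minimal groups, it uses Shelah's theorem on externally definable sets, the transfer results of [CPS], and the Ellis group theorem of [CS]. It has four stages:

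1. Reduce to a group $KH$ with $K$ definably compact and $H$ torsion-free.
2. Construct an action of $S(H)$ on $S(K)$ and locate a minimal flow.
3. Compare the ideal groups of this flow with those of $K$.
4. Obtain a twisted group law on a subset of $K/K^{00}$, and untwist it.

### What is new

The new argument is Section 4, which replaces all four stages. The projection $KH\to K$ need not be a homomorphism. On types, however, it is multiplicative whenever the right-hand factor is $H$-invariant, and some copy of the Ellis group consists entirely of $H$-invariant types.

We therefore never need to describe a minimal flow or to know the Ellis group of $K$. Shelah's theorem, [CPS] and [CS] are not used, and neither is any lemma of [J2]. We quote only the basic theory of the semigroup $S(G)$ and three structural facts. These facts also underlie [J2], and none of them concerns Ellis groups. The two lemmas of Section 3 are known in substance, and we prove them directly.

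Section 5 is not needed for Theorem 1. It shows that the image of our embedding is an explicit closed subgroup.

## 2. Background

"Definable" means definable in $M$ with parameters. We identify a definable set $V$ with its set of $M$-points, and write $V^*$ for its points in a sufficiently saturated $\mathfrak C\succ M$. By definable choice, quotients of definable groups by definable normal subgroups are definable, and definable surjections have definable sections. Definable groups carry their usual manifold topology [P1].

### The semigroup of external types

An *externally definable* subset of $V$ is a trace $D\cap V$, where $D\subseteq V^*$ is $\mathfrak C$-definable. Let $S(V)$ be the Stone space of ultrafilters on the algebra of such sets. It contains $V$ as a dense subset.

A definable map $V\to W$ extends to a continuous map $S(V)\to S(W)$, denoted by the same letter. If $V\subseteq W$, we regard $S(V)$ as a subset of $S(W)$. The phrase **by density** refers to the fact that two continuous maps from $S(V)$ to a Hausdorff space are equal if they agree on $V$.

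For a definable group $G$, the flow $S(G)$ is its own Ellis semigroup [N1]. Its associative product is given by
$$U\in x*y\iff \{g\in G: g^{-1}U\in y\}\in x. \tag{1}$$
For every $y$, the map $x\mapsto x*y$ is continuous. For $g\in G$, the map $y\mapsto g*y$ is the continuous translation $y\mapsto gy$.

By Ellis's theory [E], every left ideal of $S(G)$ contains a minimal left ideal $I$, and $e*I$ is a group for every $e\in I$. The isomorphism type of this group does not depend on $I$ or $e$. It is the *Ellis group* of $S(G)$.

### Three structural facts

**Fact A** (Conversano [C]). A definably connected group $G$ has a normal definable torsion-free subgroup $A$ such that
$$G/A=K\bar H,\qquad K\cap\bar H=\{1\},$$
where $K$ and $\bar H$ are definable subgroups, $K$ is definably compact and definably connected, and $\bar H$ is torsion-free.

**Fact B** (Peterzil–Starchenko [PS]). A nontrivial torsion-free definable group $H$ has a normal definable subgroup $N$ such that $H/N$ is torsion-free and one-dimensional. A one-dimensional torsion-free definable group is definably homeomorphic to $M$.

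**Fact C** ([BOPP], [HPP]). Let $K$ be definably compact and definably connected, and let $K^{00}$ be the smallest type-definable subgroup of $K^*$ of bounded index. Then $L=K^*/K^{00}$, with the logic topology, is a compact Lie group. Moreover, there is a complete type $\tilde q$ in $K$ over $\mathfrak C$ that is finitely satisfiable in $M$ and invariant under right translation by $K^{00}$.

For the last assertion, $K$ has finitely satisfiable generics by [HPP, §8]. A generic type is then finitely satisfiable in every small model and left $K^{00}$-invariant [HPP, 4.2–4.4]. Its image under inversion is the required $\tilde q$.

As always with the logic topology, the quotient map $\pi:K^*\to L$ factors through a continuous map on the space of types in $K$ over $M$. Restricting external types to $M$ therefore gives a continuous map $\pi:S(K)\to L$. It satisfies
$$\pi(x*y)=\pi(x)\pi(y). \tag{2}$$
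Indeed, this holds for $x,y\in K$, and it extends by density, first in $y$ and then in $x$.

## 3. Two absorbing types

**Lemma 2** (cf. [CP], [CPS]). *If $H$ is a torsion-free definable group, there is $p\in S(H)$ with $hp=p$ for all $h\in H$.*

*Proof.* We use induction on $\dim H$, the trivial group being clear. Take $N$ as in Fact B, and identify $Q=H/N$ with $M$ as a definable topological space.

A nontrivial left or right translation of $Q$ is a definable homeomorphism of $M$ with no fixed point, so it is increasing. By o-minimality, an externally definable subset of $M$ is a finite union of convex sets. Hence those containing a final segment form an ultrafilter $\infty\in S(Q)$, and this ultrafilter is fixed by $Q$.

By induction, choose $p_N\in S(N)$ fixed by $N$. Let $t:Q\to H$ be a definable section, and let $h\in H$ have image $\bar h\in Q$. For $x\in Q$ we have $h\,t(x)\in t(\bar hx)N$, and so
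$$h\,(t(x)*p_N)=t(\bar hx)*p_N .$$
By density this holds for all $x\in S(Q)$. Thus $p=t(\infty)*p_N$ is fixed by $H$. ∎

**Lemma 3** (cf. [J2, §2]). *For $K$ as in Fact C, there is $q\in S(K)$ such that $q*x=q$ for every $x\in S(K)$ with $\pi(x)=1$.*

*Proof.* By finite satisfiability, the rule $D\cap K\in q\iff D\in\tilde q$ defines an element $q\in S(K)$.

Suppose $\pi(x)=1$, and let $D\subseteq K^*$ be definable over $Mc$, with $c$ a finite tuple. By saturation, choose $b\in K^*$ lying in every $Mc$-definable set whose trace belongs to $x$. Then $\pi(b)=\pi(x)=1$, so $b\in K^{00}$. For $g\in K$, we have $g^{-1}(D\cap K)\in x$ if and only if $gb\in D$. Hence (1) gives
$$D\cap K\in q*x\iff Db^{-1}\in\tilde q\iff D\in\tilde q\iff D\cap K\in q. \qquad ∎$$

## 4. Proof of Theorem 1

Take $A,K,\bar H$ from Fact A, and write $\bar g=gA$. Let $H\le G$ be the preimage of $\bar H$. It is torsion-free because $A$ and $\bar H$ are. Take $p\in S(H)$ from Lemma 2 and $q\in S(K)$ from Lemma 3. By density $x*p=p$ for all $x\in S(H)$, so $p*p=p$.

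**Two identities.** Define $\rho:G\to K$ by $\bar g\in\rho(g)\bar H$, and choose a definable map $s:K\to G$ with $\overline{s(k)}=k$. For $g\in G$ and $k\in K$ we have
$$g\in s(\rho(g))H,\qquad \rho(s(k)g)=k\rho(g).$$
Let $F=\{y\in S(G): hy=y\text{ for all }h\in H\}$. The two relations above give
$$x*y=s(\rho(x))*y\qquad(x\in S(G),\ y\in F), \tag{3}$$
$$\rho(s(k)*y)=k*\rho(y)\qquad(k\in S(K),\ y\in S(G)). \tag{4}$$
Here (3) follows by density in $x$, and (4) by density first in $y$ and then in $k$. Applying $\rho$ to (3) and using (4), we obtain
$$\rho(x*y)=\rho(x)*\rho(y)\qquad(x\in S(G),\ y\in F). \tag{5}$$

**The homomorphism.** Choose a minimal left ideal $I\subseteq S(G)*p$ and an element $e\in p*I\subseteq I$. Then $E=e*I$ is a copy of the Ellis group. Let $u$ be its identity.

Since $E\subseteq p*S(G)*p$, every $r\in E$ satisfies
$$r\in F\qquad\text{and}\qquad r*p=r.$$
By (5) and (2), the map
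$$\theta:E\to L,\qquad \theta(r)=\pi(\rho(r)),$$
is a group homomorphism.

**Injectivity.** Suppose $\theta(r)=1$. Using in turn $r=r*p$, (3), (4) and Lemma 3, we get
$$s(q)*r=(s(q)*r)*p=s\big(\rho(s(q)*r)\big)*p=s\big(q*\rho(r)\big)*p=s(q)*p.$$
The same calculation applies to $u$, so $s(q)*r=s(q)*u$.

The element $w=u*s(q)*u$ lies in $u*I\subseteq E$, and
$$w*r=u*s(q)*r=u*s(q)*u=w.$$
Cancelling $w$ in the group $E$ gives $r=u$. Thus $\theta$ embeds $E$ in the compact Lie group $L$. ∎

**Remark.** Lemma 3 and the construction of the embedding do not use NIP. Suppose, in any structure, that $G=KH$ for definable subgroups with $K\cap H=\{1\}$, that $K$ has finitely satisfiable generics, and that $S(H)$ has an $H$-fixed point. Taking $s$ to be the inclusion, the same proof embeds the Ellis group of $S(G)$ in $K^*/K^{00}$.

## 5. Supplement: the image

Keep the notation of Section 4, and put $C=K\cap N_{G/A}(\bar H)$.

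**Theorem 4.** *The image of $\theta$ is the closed subgroup $\pi(C^*)$ of $L$. In particular, the Ellis group is abstractly isomorphic to a compact Lie group that does not depend on the model.*

For groups defined over $\mathbb R$, descriptions of this kind are due to [J1], [YL] and [YZ]. I have not seen the formula for arbitrary $M$. The 2017 version of [J2] proves model independence only under additional hypotheses, although the introduction of [YZ] credits that paper with the general statement.

The idea that $H$-invariant types lie infinitesimally close to the normalizer of $H$ appears in [YZ, §3.3]. We obtain what we need from an elementary fixed point lemma.

**Lemma 5.** *Let a torsion-free definable group $H$ act definably, by homeomorphisms, on a closed definable set $V\subseteq K$. Let $W\subseteq V$ be closed and definable, and suppose its $H$-translates have the finite intersection property. Then $W$ contains an $H$-fixed point.*

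*Proof.* We use induction on $\dim H$, the trivial group being clear. Take $N$ and $Q=H/N$ as in Fact B. The set $V^N$ of $N$-fixed points is closed, definable and $H$-invariant. Every finite intersection of translates of $W$ satisfies the hypothesis for $N$, so it meets $V^N$.

We may therefore replace $(H,V,W)$ by $(Q,V^N,W\cap V^N)$. As in Lemma 2, $H$ is now an ordered group whose underlying ordered set is $M$. We write $1$ for its identity.

By o-minimality there is $n$ such that each set $T_v=\{t\in H:t\cdot v\in W\}$ is a union of at most $n$ convex sets. Given $a>1$, the finite intersection property provides $v$ with $1,a,\dots,a^n\in T_v$. Two of these points lie in the same convex set, so $[a^i,a^{i+1}]\subseteq T_v$ for some $i$. The point $v_a=a^i\cdot v$ then satisfies $[1,a]\cdot v_a\subseteq W$.

By definable choice, points $v_a$ with this last property can be chosen definably in $a$. By definable compactness, they have a limit $v_\infty\in V$ as $a\to+\infty$. Since $W$ is closed, $t\cdot v_\infty\in W$ for all $t\ge1$. Hence $z=\lim_{t\to+\infty}t\cdot v_\infty$ exists and lies in $W$. For every $h\in H$,
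$$h\cdot z=\lim_{t\to+\infty}(ht)\cdot v_\infty=z. \qquad ∎$$

*Proof of Theorem 4.* Every type in $C$ over $M$ extends to an element of $S(C)$. So the subgroup $\pi(C^*)$ equals $\pi(S(C))$, and is closed by compactness.

*The image contains $\pi(C^*)$.* For $c\in C$, the element $s(c)$ normalizes $H$, so $s(c)*u\in F$. Since $F$ is closed, the same holds for all $c\in S(C)$. By (5) and (4), the element $r=u*s(c)*u$ of $E$ satisfies $\rho(r)=\rho(u)*c*\rho(u)$. Hence $\theta(r)=\pi(c)$.

*The image is contained in $\pi(C^*)$.* The map $\rho$ identifies $G/H$ with $K$. Thus $H$ acts definably on $K$ by $h\cdot\rho(g)=\rho(hg)$. A point $k$ is fixed exactly when $k^{-1}\bar Hk\subseteq\bar H$. By the descending chain condition on definable subgroups, this means $k\in C$.

The action is by homeomorphisms. Indeed, the definable projection $K\bar H\to K$ is continuous at some point. Translating on the left by $K$ and on the right by $\bar H$ shows that it is continuous everywhere.

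Let $r\in E$. Since $r\in F$, the type $y=\rho(r)$ is fixed by this action. Let $O$ be a neighbourhood of $\pi(y)=\theta(r)$. By continuity of $\pi$ on types over $M$, there is a definable $D\in y$ with $\pi(D^*)\subseteq O$.

Let $W$ be the closure of $D$ in $K$. All $H$-translates of $W$ belong to $y$, so Lemma 5 gives a point $c\in W\cap C$. The subgroup $K^{00}$ is open in $K^*$ [P2], so $cK^{00}$ meets $D^*$, and hence $\pi(c)\in O$. Since $O$ was arbitrary and $\pi(C^*)$ is closed, $\theta(r)\in\pi(C^*)$.

*Independence of the model.* The formulas defining $A$, $K$, $\bar H$ and $C$ serve equally well over any small $M'$ with $M\prec M'\prec\mathfrak C$, and they give the same group $\pi(C^*)$. Any two small models over which $G$ is defined are contained in a third. ∎

For example, let $G=SL_2(M)$ and $K=SO_2(M)$, and let $H$ be the upper triangular subgroup with positive diagonal. Then $C=\{\pm1\}$, and we recover the two-element Ellis group of [GPP].

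## References

[BOPP] A. Berarducci, M. Otero, Y. Peterzil, A. Pillay, *A descending chain condition for groups definable in o-minimal structures*, Ann. Pure Appl. Logic 134 (2005), 303–313.

[C] A. Conversano, *A reduction to the compact case for groups definable in o-minimal structures*, J. Symb. Logic 79 (2014), 45–53.

[CP] A. Conversano, A. Pillay, *Connected components of definable groups and o-minimality I*, Adv. Math. 231 (2012), 605–623.

[CPS] A. Chernikov, A. Pillay, P. Simon, *External definability and groups in NIP theories*, J. London Math. Soc. 90 (2014), 213–240.

[CS] A. Chernikov, P. Simon, *Definably amenable NIP groups*, J. Amer. Math. Soc. 31 (2018), 609–641.

[E] R. Ellis, *Lectures on Topological Dynamics*, Benjamin, 1969.

[GPP] J. Gismatullin, D. Penazzi, A. Pillay, *Some model theory of $SL(2,\mathbb R)$*, Fund. Math. 229 (2015), 117–128.

[HPP] E. Hrushovski, Y. Peterzil, A. Pillay, *Groups, measures, and the NIP*, J. Amer. Math. Soc. 21 (2008), 563–596.

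[J1] G. Jagiella, *Definable topological dynamics and real Lie groups*, Math. Logic Quart. 61 (2015), 45–55.

[J2] G. Jagiella, *The Ellis group conjecture and variants of definable amenability*, arXiv:1710.11081 (2017).

[N1] L. Newelski, *Topological dynamics of definable group actions*, J. Symb. Logic 74 (2009), 50–72.

[N2] L. Newelski, *Model theoretic aspects of the Ellis semigroup*, Israel J. Math. 190 (2012), 477–507.

[P1] A. Pillay, *On groups and fields definable in o-minimal structures*, J. Pure Appl. Algebra 53 (1988), 239–255.

[P2] A. Pillay, *Type-definability, compact Lie groups, and o-minimality*, J. Math. Logic 4 (2004), 147–162.

[P3] A. Pillay, *Topological dynamics and definable groups*, J. Symb. Logic 78 (2013), 657–666.

[PS] Y. Peterzil, S. Starchenko, *On torsion-free groups in o-minimal structures*, Illinois J. Math. 49 (2005), 1299–1321.

[YL] N. Yao, D. Long, *Topological dynamics for groups definable in real closed field*, Ann. Pure Appl. Logic 166 (2015), 261–273.

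[YZ] N. Yao, Z. Zhang, *Newelski's conjecture for o-minimal and p-adic groups*, arXiv:2602.01810 (2026).
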